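\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem*{Thm*}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Crlr}[Thm]{Corollary}
\newtheorem*{Crlr*}{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Prob}[Thm]{Problem}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem*{Rem}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Fbar}{\bar{F}}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ind}{ind}

\title{Finite groups of birational automorphisms of Severi-Brauer varieties}
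\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the finite groups which act birationally on a Severi-Brauer
variety of arbitrary dimension, in characteristic zero.

Over a field containing all roots of unity, these groups are known to have
bounded order for nontrivial conics and nontrivial Severi-Brauer surfaces.
We prove an explicit bound for every division algebra of prime degree, and
more generally whenever the degree and the exponent are the same prime
power. This decides the question of boundedness for all algebras whose index
equals their exponent, and gives the Jordan property for many Severi-Brauer
bundles. We also show, with no assumption on roots of unity, that the
Severi-Brauer variety of a division algebra of odd prime degree has no
birational involution.
\end{abstract}

\section{Introduction}

Throughout, $F$ is a field of characteristic zero and $p$ is a prime. For a
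central simple $F$-algebra $A$ of degree $n$, let $V(A)$ be its
Severi-Brauer variety, which is a form of $\PP^{n-1}$. We write $\ind A$ and
$\exp A$ for the index and the exponent of $A$, and $\zeta_m$ for a
primitive $m$-th root of unity. The group of birational automorphisms over
$F$ of an $F$-variety $X$ is denoted by $\Bir(X)$, and $X$ is \emph{ruled}
if it is birational over $F$ to a product $Z \times \PP^1$. A group has
\emph{bounded finite subgroups} if there is an upper bound for the orders of
its finite subgroups. We count $1$ as a prime power.

Our subject is the following problem.

\begin{Prob} \label{problem}
Suppose that $F$ contains all roots of unity. For which central simple
$F$-algebras $A$ does $\Bir(V(A))$ have bounded finite subgroups?
\end{Prob}

The typical such field is the function field of a complex variety, and the
problem comes from the study of finite groups acting on uniruled complex
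varieties. Bandman and Zarhin proved boundedness for division algebras of
degree $2$ \cite{BZ}, and Shramov and Vologodsky for division algebras of
degree $3$ \cite{SV1}. Shramov then showed that in degree $3$ the finite
subgroups are abelian $3$-groups of order at most $27$, and that over an
arbitrary $F$ they have odd order \cite{Sh1}. He went on to classify them
\cite{Sh2}; see also \cite{So2}. These results use the birational
classification of surfaces.

In higher dimension, earlier work deals with the much smaller group
$\Aut(V(A)) = A^*/F^*$. If $F$ contains all roots of unity, this group has
bounded finite subgroups exactly when $A$ is a division algebra, and its
finite subgroups then have order dividing $n^2$
(\cite{SV2}, Thm.~1.2). For prime degree over other fields, see \cite{Sa}
and \cite{So1}. As far as we know, Problem \ref{problem} was open for every
division algebra of prime power degree greater than $3$.

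Our main result applies in all of these degrees:

\begin{Thm*}[\ref{main}]
Suppose $\deg A = \exp A = n$ is a power of $p$, and put $k = (n-1)/(p-1)$.
Let $G$ be a finite subgroup of $\Bir(V(A))$.
\begin{enumerate}
\item If a prime $\ell \neq p$ divides $|G|$, then $p$ divides
$[F(\zeta_\ell):F]$. In particular, $|G|$ is odd if $p$ is odd.
\item If $F$ contains all roots of unity, then $G$ is a $p$-group of
exponent at most $p^k$, its abelian subgroups have order at most $p^{kn}$,
and $|G| \leq p^{kn(kn+1)/2}$.
\end{enumerate}
\end{Thm*}

The proof uses neither a classification of birational models nor the minimal
model program. It starts from the fact that $\chi(\cO_{V(A)}) = 1$, while
every proper closed subscheme of $V(A)$ has Euler characteristic divisible
by $p$. The main step bounds the order of a cyclic $p$-group, by filtering
its representation ring modulo $p$ according to the dimension of support of
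equivariant sheaves.

In prime degree the hypothesis on the exponent is automatic:

\begin{Crlr*}[\ref{prime}]
Let $A$ be a division algebra of degree $p$. If $\Bir(V(A))$ has an element
of prime order $\ell \neq p$, then $F(\zeta_\ell)$ splits $A$. If $F$
contains all roots of unity, then every nontrivial element of finite order
has order $p$, every finite abelian subgroup has order at most $p^p$, and
every finite subgroup has order at most $p^{p(p+1)/2}$.
\end{Crlr*}

Combining the theorem with a result of Koll\'ar \cite{Ko3}, we obtain:

\begin{Crlr*}[\ref{criterion}]
Suppose that $F$ contains all roots of unity and that $\ind A = \exp A$. The
following are equivalent:
\begin{enumerate}
\item $\Bir(V(A))$ has bounded finite subgroups;
\item $V(A)$ is not ruled;
\item $A$ is a division algebra of prime power degree.
\end{enumerate}
The implications $1 \Rightarrow 2 \Rightarrow 3$ hold without the
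assumption on the exponent.
\end{Crlr*}

This solves Problem \ref{problem} in every degree which is not of the form
$p^r$ with $r \geq 2$. Over the function field of a complex surface it
solves the problem in all degrees, since index and exponent agree there
\cite{dJ}. We do not settle the remaining case, that of a division algebra
of degree $p^r$ and exponent less than $p^r$.

Lastly, we show that birational automorphisms give larger finite groups than
automorphisms do, in every dimension greater than one:

\begin{Thm*}[\ref{cyclic}]
If $A$ is a cyclic division algebra of degree $n \geq 3$ and
$\zeta_n \in F$, then $\Bir(V(A))$ contains $(\ZZ/n)^3$.
\end{Thm*}

\subsection{New cases of the Jordan Property}

A group is \emph{Jordan} if there is a constant $J$ such that each of its
finite subgroups has an abelian subgroup of index at most $J$. Bandman and
Zarhin proved that $\Bir(X)$ is Jordan when $X$ is a conic bundle without a
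rational section over a non-uniruled variety \cite{BZ}. Fibers of dimension
two are treated in \cite{SV1}. Theorem \ref{main} lets us take fibers of
large dimension.

\begin{Crlr} \label{jordan}
Let $S$ be a non-uniruled complex variety, and let $X \to S$ be a dominant
morphism of varieties with generic fiber $V(A)$.
\begin{enumerate}
\item If $\deg A = \exp A$ is a prime power, then $\Bir(X)$ is Jordan.
\item If $S$ is an abelian surface and the class of $A$ lies in $\Br(S)$,
then $\Bir(X)$ is Jordan if and only if $A$ is a division algebra of prime
power degree.
\end{enumerate}
\end{Crlr}

\begin{Rem}
Given \ref{main}, the first part follows by the argument of \cite{PS} and
\cite{BZ}. The groups in the second part are obtained by Zarhin's
construction \cite{Za}.
\end{Rem}

\begin{proof}
The map $X \to S$ is the maximal rationally connected fibration of $X$, so
there is an exact sequence
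\begin{equation*}
1 \to \Bir(V(A)) \to \Bir(X) \to \Bir(S).
\end{equation*}
By \cite{PS} (Thm.~1.8 and Rem.~6.9), $\Bir(S)$ is Jordan, and there is a
number $\rho$ such that its finite abelian subgroups are generated by $\rho$
elements. Let $G \subset \Bir(X)$ be finite and let
$G' = G \cap \Bir(V(A))$. By \ref{main}, $|G'|$ is bounded. After replacing
$G$ by a subgroup of bounded index, and $G'$ by its intersection with this
subgroup, we may assume that $G'$ is central and $G/G'$ is abelian. Lift
generators of $G/G'$ to $g_1, \ldots, g_\rho \in G$. Then
$g \mapsto ([g,g_i])_i$ is a homomorphism $G \to (G')^\rho$ whose kernel is
the center of $G$. This proves the first part. By \cite{dJ}, it also proves
the ``if'' of the second.

Now let $S$ be an abelian surface, let $\alpha \in \Br(S)$ be the class of
$A$, and suppose that $A$ is not a division algebra of prime power degree.
By \ref{criterion}, $X$ is birational over $S$ to
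$X' \times \mathbb{A}^1$ for some $X' \to S$. Choose an ample line bundle
$\cL$ on $S$ and an odd prime $m \equiv 1 \pmod{\deg A}$ which does not
divide $\chi(\cL)$. Multiplication by $m$ on $S$ acts as $m^2$ on
$H^2(S, \mu_{\deg A})$, so $[m]^*\alpha = \alpha$. Hence $X$ is birational
to its pullback along $[m]$, and therefore to
\begin{equation*}
([m]^* X') \times_S \operatorname{Tot}(\cL^{m}),
\end{equation*}
where $\operatorname{Tot}$ denotes the total space.

The group $S[m]$ acts on the first factor, covering translations of $S$. It
is also the $m$-Sylow subgroup of the group of translations preserving
$\cL^m$. Its preimage in the theta group of $\cL^m$ is thus a central
extension by $\CC^*$ with nondegenerate commutator pairing
(\cite{Mu}, \S 23). The elements of order dividing $m$ in this extension
form a finite group which maps onto $S[m]$ and acts faithfully on the fiber
product above. An abelian subgroup has isotropic image in $S[m]$, so its
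index is at least $m^2$. Since $m$ can be arbitrarily large, $\Bir(X)$ is
not Jordan.
\end{proof}

\section{Preliminaries}

A variety is a geometrically integral separated scheme of finite type over
$F$. We write $\Fbar$ for an algebraic closure of $F$. For a coherent sheaf
$\cF$ on a projective $F$-scheme we put
$\chi(\cF) = \sum (-1)^i \dim_F H^i(\cF)$. A coherent sheaf on an integral
scheme is \emph{torsion} if it vanishes at the generic point.

We use the usual d\'evissage in the Grothendieck group of coherent sheaves.
The class of a sheaf is a sum of classes $[\cO_W]$, with $W$ an integral
closed subscheme of its support. If $W$ is integral and $\cF$ is an
$\cO_W$-module of rank $t$, then $[\cF] - t[\cO_W]$ is an integral
combination of classes of torsion sheaves on $W$.

\subsection{Euler Characteristics of Subschemes}

\begin{Def}
A smooth projective variety $X$ is \emph{$p$-thin} if $H^i(X, \cO_X) = 0$
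for $i > 0$, and $p$ divides $\chi(\cF)$ for every torsion sheaf $\cF$ on
$X$.
\end{Def}

Divisibility conditions of this kind appear in work on degree formulas and
on the index of a variety; see \cite{Ha1}, \cite{ELW} and \cite{Ko2}.

\begin{Prop} \label{sb_thin}
If $\deg A = \exp A = n$ is a power of $p$, then $V(A)$ is $p$-thin.
\end{Prop}

\begin{proof}
The vanishing of cohomology can be checked over $\Fbar$. By Quillen's
theorem (\cite{Qu}, \S 8, Thm.~4.1), the image of $K_0(V(A))$ in
$K_0(\PP^{n-1}_{\Fbar})$ is generated by the classes
\begin{equation*}
\ind(A^{\otimes i}) \, [\cO(-i)], \qquad 0 \leq i < n.
\end{equation*}
For $0 < i < n$ the algebra $A^{\otimes i}$ is not split, so its index is
divisible by $p$. Thus a coherent sheaf $\cF$ has class
$\sum a_i [\cO(-i)]$ over $\Fbar$, with $p \mid a_i$ for $i > 0$. Its rank
is $\sum a_i$, and its Euler characteristic is $a_0$. These are congruent
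modulo $p$, and the rank of a torsion sheaf is zero.
\end{proof}

\begin{Rem}
The hypothesis on the exponent is needed here. If $e = \exp A < n$, then
$V(A)$ contains a hypersurface $D$ of degree $e$, and $\chi(\cO_D) = 1$.
\end{Rem}

\begin{Lem} \label{model}
Let $X$ be $p$-thin and let $G \subset \Bir(X)$ be finite. Then $G$ acts
faithfully by automorphisms on a $p$-thin variety $Y$ birational to $X$.
\end{Lem}

\begin{proof}
Take the closure of the image of the rational map
\begin{equation*}
X \dashrightarrow \prod_{g \in G} X, \qquad x \mapsto (gx)_{g \in G}.
\end{equation*}
It maps birationally to $X$ by a projection, and $G$ acts on it by permuting
the factors. Let $Y$ be a projective $G$-equivariant resolution of this
closure (\cite{Ko1}, Thm.~3.36), and let $\pi : Y \to X$ be the resulting
birational morphism. The groups $H^i(\cO)$ are birational invariants of
smooth projective varieties, so they vanish on $Y$ for $i > 0$. If $\cF$ is
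a torsion sheaf on $Y$, then each $R^i\pi_*\cF$ is torsion, and
$\chi(\cF) = \sum (-1)^i \chi(R^i\pi_*\cF)$ is divisible by $p$.
\end{proof}

\subsection{Equivariant Sheaves} \label{equivariant}

In this subsection $F$ contains all roots of unity, and $G$ is a finite
abelian group acting on a projective variety $Y$. A character of $G$ is a
homomorphism $\lambda : G \to F^*$, and $\cF \otimes \lambda$ denotes the
twist of an equivariant sheaf $\cF$ by $\lambda$.

Call a nonempty reduced closed subscheme $W \subset Y$ \emph{$G$-prime} if
it is stable under $G$ and $G$ permutes its irreducible components
transitively. Let $K_W$ be the product of the function fields of these
components, and let $I_W \subset G$ be the subgroup acting trivially on $W$.

\begin{Lem} \label{generic}
Let $W$ be $G$-prime. Every finitely generated $K_W$-module with a
semilinear action of $G$ is a direct sum of modules $K_W \otimes \lambda$.
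If $\lambda$ is trivial on $I_W$, then $K_W \otimes \lambda \cong K_W$.
\end{Lem}

\begin{proof}
Since $G$ is abelian, an element which acts as the identity on one component
of $W$ does so on all of them. Hence $K_W$ is a Galois algebra with group
$G/I_W$ over the field $K_W^G$. By Galois descent, a module on which $I_W$
acts trivially is a direct sum of copies of $K_W$. This gives the second
statement.

An arbitrary module is the direct sum of its eigenspaces for $I_W$, and
these are $G$-stable submodules. Each character of $I_W$ extends to $G$, so
each eigenspace is a twist of a module on which $I_W$ acts trivially.
\end{proof}

Let $\cC_d$ be the category of $G$-equivariant coherent sheaves on $Y$ whose
support has dimension at most $d$, with $\cC_{-1} = 0$. In the Grothendieck
group of $\cC_d$, write $\equiv$ for congruence modulo the subgroup
generated by the objects of $\cC_{d-1}$.

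\begin{Lem} \label{devissage}
Let $d \geq 0$.
\begin{enumerate}
\item The class of any object of $\cC_d$ is congruent to a sum of classes
$[\cO_W \otimes \lambda]$, where $W$ is $G$-prime of dimension $d$.
\item If $W$ is $G$-prime of dimension $d$ and $\lambda$ is trivial on
$I_W$, then $[\cO_W \otimes \lambda] \equiv [\cO_W]$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $W$ be $G$-prime of dimension $d$, and let
$j : \operatorname{Spec} K_W \to W$ be the natural map. Suppose that two
equivariant coherent $\cO_W$-modules $\cF$, $\cF'$ have the same pullback
$M$ under $j$, up to equivariant isomorphism. Both map to $j_*M$. The sum
$\cF''$ of their images is coherent and equivariant, and the maps from $\cF$
and $\cF'$ to $\cF''$ have kernel and cokernel in $\cC_{d-1}$. So
$[\cF] \equiv [\cF']$. With \ref{generic}, this proves the second statement,
and also the first for $\cO_W$-modules.

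Now take any $\cF$ in $\cC_d$. Filtering by the powers of the ideal of its
reduced support, we may assume that $\cF$ is a module on a reduced
$G$-stable subscheme of dimension at most $d$. Group the $d$-dimensional
components of this subscheme into $G$-prime subschemes $W_1, \ldots, W_t$.
The map $\cF \to \bigoplus_i \cF|_{W_i}$ has kernel and cokernel in
$\cC_{d-1}$, which reduces us to the case already treated.
\end{proof}

\section{The Case of a Cyclic Algebra}

\begin{Thm} \label{cyclic}
If $A$ is a cyclic division algebra of degree $n \geq 3$ and
$\zeta_n \in F$, then $\Bir(V(A))$ contains $(\ZZ/n)^3$.
\end{Thm}

\begin{proof}
Choose a cyclic maximal subfield $L = F[t]/(t^n - a)$ of $A$, with norm $N$.
The torus $R_{L/F}\Gm / \Gm$ acts on $V(A)$ with an open orbit which is a
torsor. If $\sigma$ generates the Galois group of $L/F$, then
$x \mapsto \sigma(x)/x$ identifies this torus with the norm one torus of
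$L/F$. Every torsor under the latter is a level set of the norm. So $V(A)$
is birational to a hypersurface $\{N(x) = c\}$, with $c \in F^*$, in the
affine space $\mathbb{A}(L)$.

We change coordinates by rational interpolation. Write $n - 1 = r + s$ with
$r, s \geq 1$. The pairs of polynomials $(u(t), v(t))$ of degrees at most
$r$ and $s$, taken up to a common scalar, form a projective space $\PP^n$.
Let $\Omega \subset \PP^n$ be the dense open set on which the degrees are
exactly $r$ and $s$, the norms $N(u)$ and $N(v)$ are nonzero, and
$u(\zeta t)$ is prime to $v(t)$ for all $\zeta \in \mu_n$. Consider
\begin{equation*}
\phi : \Omega \to \mathbb{A}(L), \qquad [u : v] \mapsto u/v.
\end{equation*}
If two geometric points $[u:v]$ and $[u':v']$ have the same image, then
$uv' - u'v$ is divisible by $t^n - a$. It has degree less than $n$, so it is
zero, and coprimality gives $[u:v] = [u':v']$. Thus $\phi$ is an injective
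morphism between smooth varieties of the same dimension, in characteristic
zero. By Zariski's main theorem it is an open immersion.

Let $\Omega_c \subset \Omega$ be defined by $N(u) = cN(v)$. Scaling $u$
preserves $\Omega$, and over $\Fbar$ it moves any point of $\Omega$ into
$\Omega_c$. Hence $\Omega_c$ is nonempty, and it is birational to $V(A)$.

The group $\mu_n^3$ acts on $\Omega$ by
\begin{equation*}
(\xi_1, \xi_2, \xi_3) \cdot [u(t) : v(t)] = [\xi_1 u(\xi_2 t) : v(\xi_3 t)].
\end{equation*}
This changes neither $N(u)$ nor $N(v)$, so it preserves $\Omega_c$. The
action commutes with scaling $u$. An element which is trivial on $\Omega_c$
is therefore trivial on $\Omega$. It multiplies the constant and linear
coefficients of $u$ and $v$ by $\xi_1$, $\xi_1\xi_2$, $1$ and $\xi_3$, so it
must be the identity.
\end{proof}

\begin{Rem}
For $n = 3$ the closure of $\Omega_c$ is a diagonal cubic surface, and the
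existence of this group is due to Shramov \cite{Sh2}.
\end{Rem}

\section{The Boundedness Theorem and Corollaries}

\begin{Thm} \label{boundedness}
Let $X$ be a $p$-thin variety of dimension $N$, and put
$k = \lfloor N/(p-1) \rfloor$ and $s = k(N+1)$. Let $G$ be a finite subgroup
of $\Bir(X)$.
\begin{enumerate}
\item If a prime $\ell \neq p$ divides $|G|$, then $p$ divides
$[F(\zeta_\ell):F]$.
\item If $F$ contains all roots of unity, then $G$ is a $p$-group of
exponent at most $p^k$, its abelian subgroups have order at most $p^s$, and
$|G| \leq p^{s(s+1)/2}$.
\end{enumerate}
\end{Thm}

\begin{Rem}
No rational connectedness is assumed. The bounds depend only on $p$ and $N$.
\end{Rem}

We postpone the proof to Section \ref{proofsection}, and first apply the
theorem to Severi-Brauer varieties.

\begin{Thm} \label{main}
Suppose $\deg A = \exp A = n$ is a power of $p$, and put $k = (n-1)/(p-1)$.
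Let $G$ be a finite subgroup of $\Bir(V(A))$.
\begin{enumerate}
\item If a prime $\ell \neq p$ divides $|G|$, then $p$ divides
$[F(\zeta_\ell):F]$. In particular, $|G|$ is odd if $p$ is odd.
\item If $F$ contains all roots of unity, then $G$ is a $p$-group of
exponent at most $p^k$, its abelian subgroups have order at most $p^{kn}$,
and $|G| \leq p^{kn(kn+1)/2}$.
\end{enumerate}
\end{Thm}

\begin{proof}
By \ref{sb_thin}, we may apply \ref{boundedness} with $N = n-1$. The
statement about parity is the case $\ell = 2$.
\end{proof}

\begin{Crlr} \label{prime}
Let $A$ be a division algebra of degree $p$. If $\Bir(V(A))$ has an element
of prime order $\ell \neq p$, then $F(\zeta_\ell)$ splits $A$. If $F$
contains all roots of unity, then every nontrivial element of finite order
has order $p$, every finite abelian subgroup has order at most $p^p$, and
every finite subgroup has order at most $p^{p(p+1)/2}$.
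\end{Crlr}

\begin{proof}
If $F(\zeta_\ell)$ does not split $A$, then $A \otimes F(\zeta_\ell)$ has
degree and exponent $p$. By \ref{main}, applied over $F(\zeta_\ell)$, its
Severi-Brauer variety has no birational automorphism of order $\ell$, and so
neither does $V(A)$. The rest is \ref{main} with $k = 1$.
\end{proof}

\begin{Rem}
By \ref{cyclic}, the bound $p^p$ is attained for $p = 3$. For $p \geq 5$ we
do not know whether an order greater than $p^3$ occurs, or whether all
finite subgroups are abelian, as they are for $p = 3$ by \cite{Sh1}.
\end{Rem}

\begin{Crlr} \label{criterion}
Suppose that $F$ contains all roots of unity and that $\ind A = \exp A$. The
following are equivalent:
\begin{enumerate}
\item $\Bir(V(A))$ has bounded finite subgroups;
\item $V(A)$ is not ruled;
\item $A$ is a division algebra of prime power degree.
\end{enumerate}
The implications $1 \Rightarrow 2 \Rightarrow 3$ hold without the
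assumption on the exponent.
\end{Crlr}

\begin{proof}
The implication $3 \Rightarrow 1$ is contained in \ref{main}. Since every
$\mu_m$ acts faithfully on $\PP^1$, we have $1 \Rightarrow 2$.

Suppose that 3 fails. If $A = M_r(D)$ with $r > 1$, then $V(A)$ is
birational to the product of $V(D)$ with a projective space of positive
dimension (\cite{Ko3}, Lem.~6). Otherwise the primary decomposition gives
$A = B \otimes C$, where $B$ and $C$ have coprime degrees $b, c > 1$.
Koll\'ar has shown (\cite{Ko3}, Thm.~2), using the fibration over a Weil
transfer due to Roquette \cite{Ro} and Krashen \cite{Kr}, that $V(A)$ is
then birational to
\begin{equation*}
V(B) \times V(C) \times \PP^{(b-1)(c-1)}.
\end{equation*}
In both cases $V(A)$ is ruled.
\end{proof}

\section{Proof of the Boundedness Theorem} \label{proofsection}

By \ref{model}, it is enough to consider finite groups acting faithfully by
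automorphisms on a $p$-thin variety $Y$ of dimension $N$. We keep the
notation $k = \lfloor N/(p-1) \rfloor$.

There are three steps. For a group of prime order $\ell \neq p$, we compare
the Euler characteristics of two sheaves on the quotient of $Y$. For a cyclic
group of order $p^m$, we construct a chain of ideals of length $N$ in
$\FF_p[\epsilon]/(\epsilon^{p^m})$, running from the maximal ideal to zero,
and we bound the size of each step. Finally, a fixed point argument bounds
the abelian subgroups, and these control the order of any $p$-group.

\subsection{Elements of Order Prime to $p$}

\begin{Prop} \label{prime_to_p}
If a group $G$ of prime order $\ell \neq p$ acts faithfully on $Y$, then $p$
divides $[F(\zeta_\ell):F]$.
\end{Prop}

\begin{proof}
Let $q : Y \to Z = Y/G$ be the quotient map. We first show that $p$ divides
$\chi(\cF)$ for every torsion sheaf $\cF$ on $Z$, by induction on the
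dimension of the support. By d\'evissage we may take $\cF = \cO_W$, with $W$
a proper integral closed subscheme of $Z$. Choose an integral closed
subscheme $W' \subset Y$ mapping onto $W$. The extension $F(W')/F(W)$ is
Galois with group a subquotient of $G$, so its degree $e$ is $1$ or $\ell$.
Since $q_*\cO_{W'}$ is an $\cO_W$-module of rank $e$, the induction
hypothesis gives
\begin{equation*}
\chi(\cO_{W'}) \equiv e \, \chi(\cO_W) \pmod p.
\end{equation*}
The left side is divisible by $p$ because $Y$ is $p$-thin, and $e$ is prime
to $p$. This proves the claim.

Now let $U = F(\zeta_\ell)$, regarded as an $F$-linear representation on
which a generator of $G$ acts by multiplication by $\zeta_\ell$. Put
$t = \dim_F U$ and
\begin{equation*}
\cE = (q_*\cO_Y \otimes_F U)^G.
\end{equation*}
By Galois descent at the generic point, $\cE$ has rank $t$. Taking
invariants is exact, so
\begin{equation*}
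H^i(Z, \cE) = (H^i(Y, \cO_Y) \otimes U)^G = 0
\end{equation*}
for all $i$; for $i = 0$ this uses $U^G = 0$. In the same way,
$H^i(Z, \cO_Z) = H^i(Y, \cO_Y)^G$, so $\chi(\cO_Z) = 1$. The class
$[\cE] - t[\cO_Z]$ is a combination of torsion sheaves and has Euler
characteristic $-t$. By the claim, $p$ divides $t$.
\end{proof}

\subsection{Elements of $p$-power Order}

From now on $F$ contains all roots of unity. In this subsection $G$ is a
cyclic group of order $p^m$, with $m \geq 1$, acting faithfully on $Y$. In
particular $N \geq 1$. Fix a faithful character $\lambda$ of $G$. The
representation ring of $G$, reduced modulo $p$, is
\begin{equation*}
R = \FF_p[\lambda]/(\lambda^{p^m} - 1) = \FF_p[\epsilon]/(\epsilon^{p^m}),
\qquad \epsilon = \lambda - 1.
\end{equation*}
For an equivariant coherent sheaf $\cF$ on $Y$, set
\begin{equation*}
\chi_G(\cF) = \sum (-1)^i [H^i(Y, \cF)] \in R.
\end{equation*}
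This is additive in exact sequences and satisfies
$\chi_G(\cF \otimes \lambda) = \lambda \chi_G(\cF)$. Its value at
$\epsilon = 0$ is $\chi(\cF)$ modulo $p$.

With $\cC_d$ as in \ref{equivariant}, let $J_d \subset R$ be the subgroup
generated by the elements $\chi_G(\cF)$ for $\cF$ in $\cC_d$. It is an
ideal, since $\cC_d$ is stable under twisting. So there is a unique integer
$o_d$ with
\begin{equation*}
J_d = (\epsilon^{o_d}), \qquad 0 \leq o_d \leq p^m.
\end{equation*}
We have $o_{d-1} \geq o_d$ for all $d \geq 0$, and $o_{-1} = p^m$.

\begin{Lem} \label{top}
We have $o_{N-1} = 1$.
\end{Lem}

\begin{proof}
Since $Y$ is $p$-thin, every element of $J_{N-1}$ vanishes at
$\epsilon = 0$. On the other hand $\chi_G(\cO_Y) = 1$, and $I_Y$ is trivial.
So \ref{devissage} shows that
\begin{equation*}
\epsilon = \chi_G(\cO_Y \otimes \lambda) - \chi_G(\cO_Y)
\end{equation*}
lies in $J_{N-1}$.
\end{proof}

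It follows that $o_d \geq 1$ for all $d \leq N-1$. Let $v_p$ denote the
$p$-adic valuation.

\begin{Lem} \label{step}
For $0 \leq d \leq N-1$ we have $o_{d-1} \leq o_d + p^{v_p(o_d)}$.
\end{Lem}

\begin{proof}
We may assume that $J_{d-1} \neq J_d$. By \ref{devissage}, the ideal $J_d$
is generated by $J_{d-1}$ and the elements $\chi_G(\cO_W)$, where $W$ is
$G$-prime of dimension $d$. The ideals of $R$ are totally ordered, so a
single such element generates $J_d$. Fix the corresponding $W$. Then
$\chi_G(\cO_W)$ is nonzero, and its lowest term in $\epsilon$ has degree
$o_d$.

Let $p^a$ be the order of $I_W$. The characters of $G$ which are trivial on
$I_W$ are the powers of
\begin{equation*}
\lambda^{p^a} = 1 + \epsilon^{p^a}.
\end{equation*}
Since $I_W$ acts trivially on $H^i(W, \cO_W)$, the element $\chi_G(\cO_W)$
is a polynomial in $\epsilon^{p^a}$. Hence $p^a$ divides the positive
integer $o_d$, that is, $a \leq v_p(o_d)$.

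By the second part of \ref{devissage},
\begin{equation*}
\epsilon^{p^a} \chi_G(\cO_W)
= \chi_G(\cO_W \otimes \lambda^{p^a}) - \chi_G(\cO_W) \in J_{d-1}.
\end{equation*}
Thus $\epsilon^{o_d + p^a} \in J_{d-1}$, and $o_{d-1} \leq o_d + p^a$.
\end{proof}

\begin{Prop} \label{exponent}
We have $m(p-1) \leq N$.
\end{Prop}

\begin{proof}
List the numbers $jp^i$, with $1 \leq j \leq p-1$ and $i \geq 0$, in
increasing order as $c_0 < c_1 < \cdots$. Then $c_0 = 1$ and
$c_{m(p-1)} = p^m$. We claim that
\begin{equation*}
o_{N-1-t} \leq c_t \qquad \text{for } 0 \leq t \leq N.
\end{equation*}
For $t = 0$ this is \ref{top}. Suppose it holds for some $t < N$, and write
$c_t = jp^i$, so that $c_{t+1} = (j+1)p^i$. Then
$1 \leq o_{N-1-t} < p^{i+1}$, so $v_p(o_{N-1-t}) \leq i$. By \ref{step},
\begin{equation*}
o_{N-2-t} \leq jp^i + p^i = c_{t+1}.
\end{equation*}
This proves the claim. Taking $t = N$ gives
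$c_{m(p-1)} = p^m = o_{-1} \leq c_N$.
\end{proof}

\subsection{The Order of the Group}

The next lemma is known. Koll\'ar and Zhuang bound the rank of an abelian
$p$-group in this way \cite{KZ}, and closely related fixed point theorems
are due to Haution \cite{Ha2}. We include the short proof.

\begin{Lem} \label{orbit}
A finite abelian $p$-group $H$ acting on $Y$ has an orbit of size at most
$p^k$ in $Y(\Fbar)$.
\end{Lem}

\begin{proof}
We work over $\Fbar$, and use only that $\chi(\cO_Y) = 1$. On a projective
variety with an action of $H$, call a class in the Chow group
\emph{good} if it is represented by an $H$-invariant cycle. The good classes
are generated by the classes $[W]$ of $H$-prime subschemes.

Let $\cL$ be an equivariant line bundle. By \ref{generic}, the restriction
of $\cL$ to such a $W$ has a rational section which is nonzero on every
component and is an eigenvector for $H$. Its divisor is an invariant cycle
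representing $c_1(\cL) \cap [W]$. So $c_1(\cL)$ preserves good classes.
Flat pullback and proper pushforward along equivariant maps preserve them as
well. The Chern classes of a vector bundle are defined from these three
operations, applied to its projective bundle (\cite{Fu}, \S\S 3.1, 3.2).
Hence every Chern number of $Y$ is the degree of an $H$-invariant
zero-cycle.

The $N$-th Todd polynomial has integral coefficients after multiplication by
\begin{equation*}
\tau = \prod_{\ell \text{ prime}} \ell^{\lfloor N/(\ell-1) \rfloor}
\end{equation*}
(\cite{Hi}, Lem.~1.7.3). By the Riemann-Roch theorem,
$\tau = \tau\chi(\cO_Y)$ is therefore the degree of an invariant zero-cycle.
Since $v_p(\tau) = k$, some orbit has size not divisible by $p^{k+1}$. The
size of an orbit is a power of $p$, so this one has at most $p^k$ elements.
\end{proof}

\begin{proof}[Proof of \ref{boundedness}]
By \ref{model}, $G$ acts faithfully on a $p$-thin variety $Y$ of dimension
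$N$. The first statement follows from \ref{prime_to_p} and Cauchy's theorem.

Suppose that $F$ contains all roots of unity. The first statement shows that
$G$ is a $p$-group, and \ref{exponent} shows that its exponent is at most
$p^k$. Let $H \subset G$ be abelian. By \ref{orbit}, a subgroup
$I \subset H$ of index at most $p^k$ fixes a point of $Y(\Fbar)$. In
characteristic zero $I$ acts faithfully on the tangent space at this point.
Diagonalizing, we embed $I$ in $\mu_{p^k}^N$. Thus
\begin{equation*}
|H| \leq p^k \cdot p^{kN} = p^s.
\end{equation*}

Finally, let $H$ be maximal among the abelian normal subgroups of $G$, and
write $|H| = p^h$, so that $h \leq s$. In a finite $p$-group such a subgroup
is its own centralizer, so $G/H$ acts faithfully on $H$ by conjugation.
Choose normal subgroups of $G$
\begin{equation*}
1 = H_0 \subset H_1 \subset \cdots \subset H_h = H, \qquad |H_i| = p^i,
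\end{equation*}
and elements $x_i \in H_i \setminus H_{i-1}$. The $x_i$ generate $H$. Since
$G$ acts trivially on $H_i/H_{i-1}$, every conjugate of $x_i$ lies in
$x_iH_{i-1}$. So $|G/H| \leq \prod_{i=1}^h p^{i-1}$, and
\begin{equation*}
|G| \leq p^{h(h+1)/2} \leq p^{s(s+1)/2}. \qedhere
\end{equation*}
\end{proof}

\end{document}
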